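\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dual}[2]{\langle #1 , #2 \rangle}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title[Semilinear equations with measurable drift]{A short proof of well-posedness for semilinear stochastic equations on Banach spaces with bounded measurable drift}
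\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kunze, the equation
\[ dX(t) = [AX(t) + F(X(t))]dt + GdW_H(t) \]
on a separable Banach space is well-posed for every bounded measurable $F$, and its transition semigroup is strongly Feller and irreducible, provided the linear equation is well-posed and obeys an integrable gradient estimate. We give a short proof. It rests on a Duhamel formula for processes with an arbitrary bounded drift, which we obtain from the ordinary chain rule by switching off the drift at an intermediate time.
\end{abstract}

\maketitle

\section{Introduction}
This note is concerned with the equation
\begin{equation}\label{eq.semilinear}
 dX(t) = \big[AX(t) + F(X(t))\big]dt + GdW_H(t),
\end{equation}
called $[A,F,G]$ for short. The state space is a Banach space $E$, the noise $W_H$ is a cylindrical Wiener process over a Hilbert space $H$, and the drift $F: E\to E$ is bounded and Borel measurable. The equation is \emph{well-posed} if from each point of $E$ there starts a solution, in the probabilistically weak sense, and the law of this solution is unique. As $F$ need not take its values in the range of $G$, it cannot in general be removed by a change of measure.\medskip

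On Hilbert spaces, and under continuity assumptions on $F$, existence and uniqueness were obtained by G\c{a}tarek and Go{\l}dys \cite{gg94a, gg94} and by Chojnowska-Michalik and Go{\l}dys \cite{cmg95}. Kunze \cite[Theorem 1.1]{kunze} removed both restrictions. In his theorem, $H_{Q_t}$ is the Cameron--Martin space of the law $\mu_t$ of the stochastic convolution at time $t$, see Section \ref{sect.prelim}.

\begin{thm}[Kunze]\label{t.main}
Let $E$ and $\tilde E$ be real separable Banach spaces, $H$ a separable Hilbert space and $G\in\cL(H,\tilde E)$. Let $A$ generate a strongly continuous semigroup $S$ on $\tilde E$, and let $D(A)\subset E\subset\tilde E$, both embeddings being continuous and dense. Suppose that:
\begin{enumerate}
\item the linear equation $[A,0,G]$ is well-posed on $E$;
\item $S(t)E\subset H_{Q_t}$ for $t>0$, and
\begin{equation}\label{eq.hyp1}
 \int_0^T\|S(t)\|_{\cL(E,H_{Q_t})}\,dt<\infty\qquad\text{for all } T>0;
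\end{equation}
\item $t\mapsto S(t)$ is a strongly continuous map from $(0,\infty)$ to $\cL(\tilde E,E)$, and
\begin{equation}\label{eq.hyp2}
 \int_0^T\|S(t)\|^2_{\cL(\tilde E,E)}\,dt<\infty\qquad\text{for all } T>0.
\end{equation}
\end{enumerate}
Then $[A,F,G]$ is well-posed whenever $F:E\to E$ is bounded and measurable, and its transition semigroup $\scrP$ is strongly Feller and irreducible.
\end{thm}

The proof in \cite{kunze} constructs the semigroup before the process. It develops a Miyadera--Voigt perturbation theory for strong Feller semigroups with multivalued generators, and connects the perturbed semigroup to the equation by means of cores. Existence is then carried from Lipschitz to measurable drifts by convergence of resolvents in the strict topology and a monotone class argument.

We know of no other proof in this generality. Later results reach more singular drifts, but concern self-adjoint $A$ on a Hilbert space. Bertacco, Orrieri and Scarpa \cite{bos} prove uniqueness by applying It\^o's formula to a regularized solution of the Kolmogorov equation, evaluated along projections of the process. Lu, Yang and Li \cite[Proposition 2.4]{lyl} treat small measurable drifts of critical order for $G=I$. They use spectral projections, Girsanov's theorem and an $L^2$-estimate for occupation densities.\medskip

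Our purpose is to prove Theorem \ref{t.main} directly from the mild form of the equation. The argument involves no generators or resolvents, and neither It\^o's formula nor Girsanov's theorem. Here is the idea, together with the plan of the note.

Fix $t$, and let $V(s)$ be the value that $X(t)$ would have if the drift were switched off at time $s$. As a function of $s$, this is Lipschitz continuous, so the ordinary chain rule applies to it. On the other hand, $V(s)$ is Gaussian conditionally on the past up to time $s$. In Section \ref{sect.perturb} these two observations give a Duhamel formula for the law of $X(t)$. The formula holds for every bounded progressive drift, so it applies both to solutions and to approximate solutions. In Section \ref{sect.well} we use it for solutions to get uniqueness and the strong Feller property from one Gronwall argument, and for an explicit delay scheme to get existence. Irreducibility follows because $V(s)$ has full support and is uniformly close to $X(t)$ when $s$ is close to $t$. Section \ref{sect.prelim} contains the definitions and standard facts about the linear equation.\medskip

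Several ingredients are borrowed. Duhamel formulas are classical: the semigroup in \cite{kunze} is constructed as a solution of one, and \cite{lyl} derives a time-integrated version from It\^o's formula. Our interpolation is of Alekseev--Gr\"obner type and is related to the mild It\^o formula of \cite{djr}. Dropping the drift on a short final interval is a device of Fournier and Printems \cite{fp} for proving the existence of densities, see also \cite{romito}. Bounding the difference of two solutions by a fraction of itself, and passing from marginals to laws by conditioning, go back to Stroock and Varadhan \cite{sv}, see also \cite{bp} and \cite[Theorem 4.4.2]{ek}. The delay scheme is Tonelli's, tightness is obtained as in \cite{gg94a, kunze}, and the comparison with a continuous drift when passing to the limit follows Krylov \cite[Section 2.6]{krylov}.

\section{Preliminaries}\label{sect.prelim}

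From now on the assumptions of Theorem \ref{t.main} are in force and $F$ is fixed. We put
\[ K:=\sup_{x\in E}\|F(x)\|,\qquad \varphi(t):=\|S(t)\|_{\cL(E,H_{Q_t})},\qquad \Phi(t):=\int_0^t\varphi(s)\,ds, \]
so that $\Phi(t)\to0$ as $t\downarrow0$. The bounded Borel and the bounded continuous complex functions on $E$ form the spaces $B_b(E)$ and $C_b(E)$. For a finite signed Borel measure $\nu$ we write $\dual{f}{\nu}=\int f\,d\nu$. Recall that $\nu$ is determined by its Fourier transform, and that $\|\nu\|_\TV$ is the supremum of $|\dual{f}{\nu}|$ over the unit ball of either $B_b(E)$ or $C_b(E)$. A prime denotes the adjoint action of a Markov operator on measures. Spaces of continuous paths carry the topology of locally uniform convergence.

A transition semigroup $\scrP$ is \emph{strongly Feller} if $\scrP(t)B_b(E)\subset C_b(E)$ for $t>0$ and $\scrP(t)f\to f$ pointwise as $t\downarrow 0$ for $f\in C_b(E)$. It is \emph{irreducible} if $\scrP(t)\one_U>0$ everywhere, for all $t>0$ and all nonempty open sets $U$.

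\subsection{Solutions}
After choosing an orthonormal basis $(e_k)_{k\in J}$ of $H$, a cylindrical Wiener process $W_H$ for a filtration $\FF=(\cF_t)$ is the same as an adapted family $\beta=(\beta_k)_{k\in J}$ of independent Brownian motions such that $\beta(t)-\beta(s)$ is independent of $\cF_s$ for $s<t$. We view $\beta$ as a random element of the Polish space $C([0,\infty);\CR^J)$.

The Wiener integral $I(s,t)=\int_s^tS(t-r)G\,dW_H(r)$ is by definition \cite{vNW05} the $E$-valued random variable such that, for each $x^*\in E^*$, almost surely
\begin{equation}\label{eq.wiener}
 \dual{I(s,t)}{x^*}=\int_s^t\big(S(t-r)G\big)^*x^*\,dW_H(r).
\end{equation}
It exists because the linear equation is solvable. By \eqref{eq.wiener}, we have $I(0,t)=S(t-s)I(0,s)+I(s,t)$, and $I(s,t)$ is independent of $\cF_s$ with law $\mu_{t-s}$. Here $\mu_t$ is the centered Gaussian measure with covariance $\dual{Q_tx^*}{x^*}=\int_0^t\|(S(r)G)^*x^*\|_H^2\,dr$.

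For bounded measurable $b:[0,\infty)\to E$ we write $(S*b)(t):=\int_0^tS(t-s)b(s)\,ds$.

\begin{defn}\label{d.sol}
Let a filtered probability space with a cylindrical Wiener process be given, and let $b$ be a progressive $E$-valued process with $\|b\|\le K$. A \emph{process with drift $b$} is a continuous adapted $E$-valued process $X$ such that, for each $t\geq 0$, almost surely
\[ X(t)=S(t)X(0)+(S*b)(t)+I(0,t). \]
If $b=F(X)$, then $X$ is called a \emph{solution} of $[A,F,G]$.
\end{defn}

These are the mild martingale solutions of \cite{kunze}; passing to the usual augmentation of the filtration changes nothing. Well-posedness means that for each $x\in E$ there is a solution with $X(0)=x$, and that all such solutions have the same law on $C([0,\infty);E)$. In \cite{kunze} this is phrased in terms of the associated local martingale problem. The two definitions agree, since under assumption (3) the solutions of that problem are exactly the laws of mild martingale solutions \cite[Sections 3 and 6]{kunzeMP}. We make no other use of martingale problems.

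A process with drift $b$ satisfies, for $s\le t$,
\begin{equation}\label{eq.restart}
 X(t)=S(t-s)X(s)+\int_s^tS(t-r)b(r)\,dr+I(s,t)\quad\text{almost surely}.
\end{equation}
Thus $X(s+\cdot)$ is a process with drift $b(s+\cdot)$ for the shifted filtration and the Wiener process $\beta(s+\cdot)-\beta(s)$. This remains true under $\P(\,\cdot\mid C)$ if $C\in\cF_s$ and $\P(C)>0$.

\subsection{The linear equation}
The Ornstein--Uhlenbeck semigroup is given by
\[ \cT(t)f(x):=\int_Ef(S(t)x+z)\,d\mu_t(z). \]
The space $H_{Q_t}$ consists of those $h\in E$ for which $\|h\|_{H_{Q_t}}:=\sup\{\dual{h}{x^*}:\dual{Q_tx^*}{x^*}\le1\}$ is finite. We need three textbook facts \cite[Corollaries 2.4.3 and 3.2.4, Theorem 3.6.1]{bogachev}.
\begin{itemize}
\item[(G1)] The translate of $\mu_t$ by $h\in H_{Q_t}$ has the $\mu_t$-density $\exp(\phi_h-\frac12\|h\|^2_{H_{Q_t}})$, where $\phi_h$ depends linearly on $h$ and is centered Gaussian with variance $\|h\|_{H_{Q_t}}^2$ under $\mu_t$.
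\item[(G2)] The embedding of $H_{Q_t}$ into $E$ is compact.
\item[(G3)] The support of $\mu_t$ is the closure of $H_{Q_t}$ in $E$.
\end{itemize}
The next two lemmas are known, cf.\ \cite{gg94a, kunze}. We include their proofs for completeness.

\begin{lem}\label{l.ou}
The semigroup $S$ is strongly continuous on $E$. For $t>0$, the operator $S(t)$ is compact on $E$ and $\mu_t$ has full support. For $f\in B_b(E)$ and $x,y\in E$, the derivative
\begin{equation}\label{eq.derivative}
 D_tf(x,y):=\frac{d}{d\eps}\Big|_{\eps=0}\cT(t)f(x+\eps y)=\int_Ef(S(t)x+z)\,\phi_{S(t)y}(z)\,d\mu_t(z)
\end{equation}
exists, is a Borel function of $(t,x,y)$, and satisfies
\begin{equation}\label{eq.gradient}
 |D_tf(x,y)|\le\varphi(t)\|f\|_\infty\|y\|.
\end{equation}
In particular, $\cT(t)f$ is Lipschitz continuous with constant $\varphi(t)\|f\|_\infty$.
\end{lem}

\begin{proof}
Let $Z^x$ solve $[A,0,G]$ with $Z^x(0)=x$. Continuity of $Z^0$ shows that $\mu_t\to\delta_0$ weakly as $t\downarrow0$. Hence $S(t)x=Z^x(t)-I(0,t)\to x$ in probability, that is, in $E$. The operator $S(t)$ factors through $H_{Q_t}$, so it is compact by (G2). For $0<s\le t$ we have $S(s)E\subset H_{Q_s}\subset H_{Q_t}$. Thus $H_{Q_t}$ is dense in $E$, and (G3) applies.

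To get \eqref{eq.derivative}, use (G1) with $h=\eps S(t)y$ and differentiate under the integral. The Cauchy--Schwarz inequality then gives \eqref{eq.gradient}. Finally, $\cT(t)f(x)=\expect f(S(t)x+Z^0(t))$ is a Borel function of $(t,x)$, so $D_tf(x,y)$ is a limit of Borel difference quotients.
\end{proof}

\begin{lem}\label{l.compact}
The set $\cC:=\{S*b\,:\,b \text{ measurable},\ \|b\|\le K\}$ is relatively compact in $C([0,\infty);E)$.
\end{lem}

\begin{proof}
Fix $T>0$ and let $c:=\sup_{t\le T}\|S(t)\|_{\cL(E)}$. For $u\in\cC$ and $s\le t\le T$,
\begin{equation}\label{eq.increment}
 \|u(t)-S(t-s)u(s)\|\le cK(t-s).
\end{equation}
In particular $\|u(t)\|\le cKt$. So for every $h>0$, the set $L:=\{u(t):u\in\cC,\ t\le T\}$ lies within distance $cKh$ of the relatively compact set $S(h)\{y:\|y\|\le cKT\}$. Hence $L$ is totally bounded. It follows that $S(h)y\to y$ uniformly in $y\in L$ as $h\downarrow0$, and so $\cC$ is equicontinuous on $[0,T]$ by \eqref{eq.increment}. Now apply the Arzel\`a--Ascoli theorem.
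\end{proof}

\section{Perturbation of the Ornstein--Uhlenbeck process}\label{sect.perturb}

The following formula is the core of the proof.

\begin{prop}\label{p.duhamel}
Let $X$ be a process with drift $b$. Then, for all $t>0$ and $f\in B_b(E)$,
\begin{equation}\label{eq.duhamel}
 \expect f(X(t))=\expect\,\cT(t)f(X(0))+\int_0^t\expect\,D_{t-s}f\big(X(s),b(s)\big)\,ds.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq.derivative}, \eqref{eq.gradient} and dominated convergence, both sides are linear functionals of $f$ that are continuous under bounded pointwise convergence of sequences. They are therefore given by finite signed measures, and it suffices to compare Fourier transforms. So let $f=e^{i\dual{\cdot}{x^*}}$ with $x^*\in E^*$. Then $\cT(r)f(x+\eps y)=e^{i\eps\dual{S(r)y}{x^*}}\cT(r)f(x)$, whence
\begin{equation}\label{eq.character}
 D_rf(x,y)=i\dual{S(r)y}{x^*}\,\cT(r)f(x).
\end{equation}
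For $0\le s\le t$ put
\begin{equation}\label{eq.V}
 V(s):=X(t)-\int_s^tS(t-r)b(r)\,dr.
\end{equation}
The chain rule, applied pathwise to the Lipschitz function $s\mapsto\dual{V(s)}{x^*}$, gives
\begin{equation}\label{eq.chain}
 f(X(t))=f(V(0))+\int_0^ti\dual{S(t-s)b(s)}{x^*}\,f(V(s))\,ds.
\end{equation}
By \eqref{eq.restart}, $V(s)=S(t-s)X(s)+I(s,t)$ almost surely, so that
\begin{equation}\label{eq.conditional}
 \expect\big[g(V(s))\mid\cF_s\big]=\cT(t-s)g(X(s))\qquad\text{for all } g\in B_b(E).
\end{equation}
Take expectations in \eqref{eq.chain}. Since $b(s)$ is $\cF_s$-measurable, \eqref{eq.conditional} and \eqref{eq.character} turn the result into \eqref{eq.duhamel}.
\end{proof}

As a first consequence, convergence in law of such processes can be tested against discontinuous functions. Recall that all drifts are bounded by the same constant $K$.

\begin{cor}\label{c.setwise}
Let $X_n$ be processes with drifts $b_n$, converging in law in $C([0,\infty);E)$ to some continuous process $X$. Then $\expect f(X_n(t))\to\expect f(X(t))$ for all $t>0$ and $f\in B_b(E)$.
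\end{cor}

\begin{proof}
Let $0<h<t$. Proposition \ref{p.duhamel}, applied to $X_n(t-h+\cdot)$, and \eqref{eq.gradient} yield
\begin{equation}\label{eq.short}
 \big|\expect f(X_n(t))-\expect\,\cT(h)f(X_n(t-h))\big|\le K\Phi(h)\|f\|_\infty.
\end{equation}
Since $\cT(h)f\in C_b(E)$, the second expectation converges to $\expect\,\cT(h)f(X(t-h))$ for every $f\in B_b(E)$. For $f\in C_b(E)$ we may thus let $n\to\infty$ and obtain \eqref{eq.short} with $X$ in place of $X_n$. This bounds the total variation distance of two measures, so it extends to all $f\in B_b(E)$. Consequently,
\[ \limsup_{n\to\infty}|\expect f(X_n(t))-\expect f(X(t))|\le2K\Phi(h)\|f\|_\infty. \]
Let $h\downarrow0$.
\end{proof}

\section{Well-posedness}\label{sect.well}

\subsection{Uniqueness in law and the strong Feller property}
Put $B_tf(x):=D_tf(x,F(x))$, so that $\|B_tf\|_\infty\le K\varphi(t)\|f\|_\infty$. By a \emph{flow} we mean a weakly continuous family $(\nu_t)_{t\ge0}$ of probability measures on $E$ with
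\begin{equation}\label{eq.flow}
 \dual{f}{\nu_t}=\dual{\cT(t)f}{\nu_0}+\int_0^t\dual{B_{t-s}f}{\nu_s}\,ds\qquad\text{for all } t>0,\ f\in B_b(E).
\end{equation}
By Proposition \ref{p.duhamel}, the one-dimensional distributions of any solution form a flow.

\begin{lem}\label{l.gronwall}
Let $\nu^n$ and $\nu$ be flows such that $\|\cT(t)'(\nu^n_0-\nu_0)\|_\TV\to0$ for every $t>0$. Then $\|\nu^n_t-\nu_t\|_\TV\to0$ for every $t>0$. In particular, a flow is determined by its initial value.
\end{lem}

\begin{proof}
The functions $d_n(t):=\|\nu^n_t-\nu_t\|_\TV$ are bounded by $2$ and lower semicontinuous, hence measurable. By \eqref{eq.flow},
\[ d_n(t)\le\|\cT(t)'(\nu^n_0-\nu_0)\|_\TV+K\int_0^t\varphi(t-s)d_n(s)\,ds. \]
By Fatou's lemma, $d:=\limsup_nd_n$ satisfies $d(t)\le K\int_0^t\varphi(t-s)d(s)\,ds$ for $t>0$. Choose $h>0$ with $K\Phi(h)\le\frac12$. Then $\sup_{(0,h]}d\le\frac12\sup_{(0,h]}d$, so $d$ vanishes on $(0,h]$. For the same reason it then vanishes on $(h,2h]$, and so on.
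\end{proof}

\begin{thm}\label{t.unique}
Suppose that for each $x\in E$ a solution $X^x$ with $X^x(0)=x$ is given, and put $\scrP(t)f(x):=\expect f(X^x(t))$. Then $\scrP$ is a strongly Feller transition semigroup, and every solution $X$ satisfies
\begin{equation}\label{eq.markov}
 \expect\big[f(X(s+t))\mid\cF_s\big]=\scrP(t)f(X(s))\qquad\text{for all } s,t\ge0,\ f\in B_b(E).
\end{equation}
In particular, the law of $X$ is determined by that of $X(0)$.
\end{thm}

\begin{proof}
Let $p_t(x,\cdot)$ be the law of $X^x(t)$. By Lemma \ref{l.ou}, $\|\cT(t)'(\delta_y-\delta_x)\|_\TV\le\varphi(t)\|y-x\|$. So for $t>0$, Lemma \ref{l.gronwall} shows that $x\mapsto p_t(x,\cdot)$ is continuous in total variation. Hence $\scrP(t)B_b(E)\subset C_b(E)$.

For $f\in C_b(E)$, the function $\scrP(t)f(x)$ is also continuous in $t\ge0$, because the paths are continuous. It is therefore jointly measurable, and $p$ is a Markov kernel from $[0,\infty)\times E$ to $E$. We may thus integrate equation \eqref{eq.flow} for $p_t(x,\cdot)$ against a probability measure $\rho(dx)$, and find that $(\scrP(t)'\rho)_{t\ge0}$ is a flow with initial value $\rho$.

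Now let $X$ be any solution and $C\in\cF_s$ with $\P(C)>0$. Under $\P(\,\cdot\mid C)$ the process $X(s+\cdot)$ is again a solution, so $\nu_t:=\P(X(s+t)\in\cdot\mid C)$ is a flow. By Lemma \ref{l.gronwall}, $\nu_t=\scrP(t)'\nu_0$, that is,
\[ \expect\big[\one_Cf(X(s+t))\big]=\expect\big[\one_C\,\scrP(t)f(X(s))\big]. \]
This is \eqref{eq.markov}. For $X=X^x$ it yields the semigroup law. By iteration, it expresses the finite-dimensional distributions of $X$ through $\scrP$ and the law of $X(0)$.
\end{proof}

\subsection{Existence of solutions}
We leave $F$ as it is and delay its action instead.

\begin{thm}\label{t.exist}
For every $x\in E$, equation $[A,F,G]$ has a solution starting at $x$.
\end{thm}

\begin{proof}
{\it Step 1 --} Approximation. Let $Z$ be a solution of $[A,0,G]$ starting at $x$, driven by $\beta$. The formula
\begin{equation}\label{eq.delay}
 X_n(t)=Z(t)+\big(S*F(X_n)\big)\big((t-\tfrac1n)^+\big)
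\end{equation}
defines a continuous adapted process $X_n$, successively on the intervals $[\frac kn,\frac{k+1}n]$. It is a process with drift $b_n$, where $b_n(s)=F(X_n(s-\frac1n))$ for $s\ge\frac1n$ and $b_n(s)=0$ otherwise. The paths of $X_n-Z$ lie in $\cC$, so the laws of $(X_n,Z,\beta)$ are tight by Lemma \ref{l.compact}. Along a subsequence, to which we restrict ourselves, these triples converge in law to some $(\hat X,\hat Z,\hat\beta)$. Clearly $\hat X(0)=x$.\medskip

{\it Step 2 --} The noise term. The pair $(\hat Z,\hat\beta)$ has the law of $(Z,\beta)$. For $s<t$, the increment $\beta(t)-\beta(s)$ is independent of $(X_n,Z,\beta)|_{[0,s]}$, and independence is preserved under convergence in law. So $\hat\beta$ defines a cylindrical Wiener process $\hat W_H$ for the filtration generated by $(\hat X,\hat Z,\hat\beta)$. The scalar integrals in \eqref{eq.wiener} are $L^2$-limits of deterministic linear combinations of Brownian increments. Hence the equation for $(Z,\beta)$ carries over to $(\hat Z,\hat\beta)$:
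\[ \hat Z(t)=S(t)x+\int_0^tS(t-r)G\,d\hat W_H(r). \]

{\it Step 3 --} The drift term. Fix $t>0$. It remains to show that $\hat X(t)-\hat Z(t)=(S*F(\hat X))(t)$ almost surely. By \eqref{eq.delay} and the equicontinuity of $\cC$, there are constants $\eps_n\to0$ with
\[ \|X_n(t)-Z(t)-(S*F(X_n))(t)\|\le\eps_n. \]
Let $F_0:E\to E$ be bounded and continuous. Put $g(y):=\|F(y)-F_0(y)\|$ and $c:=\sup_{s\le t}\|S(s)\|_{\cL(E)}$. The function
\[ R(\xi,\zeta):=1\wedge\|\xi(t)-\zeta(t)-(S*F_0(\xi))(t)\| \]
is bounded and continuous on $C([0,\infty);E)^2$. Therefore
\[
 \expect R(\hat X,\hat Z)=\lim_n\expect R(X_n,Z)
 \le\lim_n\Big(\eps_n+c\int_0^t\expect g(X_n(s))\,ds\Big)=c\int_0^t\expect g(\hat X(s))\,ds,
\]
where the last equality holds by Corollary \ref{c.setwise} and dominated convergence. Replacing $F_0$ by $F$ on the left costs the same amount once more. With the finite measure $m:=\int_0^t\P(\hat X(s)\in\cdot\,)\,ds$, we obtain
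\[ \expect\big[1\wedge\|\hat X(t)-\hat Z(t)-(S*F(\hat X))(t)\|\big]\le2c\int_E\|F-F_0\|\,dm. \]
Bounded continuous functions are dense in $L^1(m;E)$, so the left-hand side is zero.
\end{proof}

It is now a short step to the main result.

\begin{proof}[Proof of Theorem \ref{t.main}]
By Theorems \ref{t.exist} and \ref{t.unique}, equation $[A,F,G]$ is well-posed and its transition semigroup $\scrP$ is strongly Feller.

For irreducibility, let $X$ be a solution starting at $x$, let $t>0$, and let $U$ contain the open ball $B(y,2\eps)$. Choose $h\in(0,t)$ with $K\int_0^h\|S(r)\|_{\cL(E)}\,dr\le\eps$. With $V$ as in \eqref{eq.V} we have $\|X(t)-V(t-h)\|\le\eps$. Hence, by \eqref{eq.conditional},
\[ \scrP(t)\one_U(x)\ge\P\big(V(t-h)\in B(y,\eps)\big)=\expect\,\cT(h)\one_{B(y,\eps)}(X(t-h)). \]
The right-hand side is positive, because $\mu_h$ has full support.
\end{proof}

\end{document}
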